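\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\St}{{\rm St}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\ind}{{\rm ind}}
\newcommand{\sign}{{\rm sign}}
\newcommand{\proof}{\noindent{\it Proof. }}
\newcommand{\sq}{\hfill$\Box$\medskip}
\newcommand{\hD}{\mathscr{D}}
\newcommand{\hE}{\mathscr{E}}
\newcommand{\hK}{\mathscr{K}}
\newcommand{\hL}{\mathscr{L}}
\newcommand{\hS}{\mathscr{S}}
\newcommand{\hX}{\mathscr{X}}
\newcommand{\Af}{{\mathbb A}_{f}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\one}{{\bf 1}}
\newcommand{\gs}{{\mathfrak g}}
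\newcommand{\gh}{{\mathfrak h}}
\newcommand{\gm}{{\mathfrak m}}
\newcommand{\gq}{{\mathfrak q}}
\newcommand{\gu}{{\mathfrak u}}
\newcommand{\gv}{{\mathfrak v}}

\begin{document}

\title{Uniqueness and Extension of Shintani Cocycles on $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Hill constructed an $(n-1)$-cocycle $\sigma$ on $\GL_n(\Q)$ with values in a module $\hL$ of rational cones, and hence in distributions on $\Af^n\setminus\{0\}$.
We prove that $H^*(\GL_n(\Q),\hL)$ is free of rank one over $H^*(\GL_n(\Q),\Z)$, with basis $\sigma$.
The corresponding statement for $S$-arithmetic groups and arbitrary coefficients holds in a range of degrees which we show to be optimal.
We also prove that $\sigma$ extends to a cocycle of distributions on the whole of $\Af^n$ if and only if $n$ is odd.
\end{abstract}
\bigskip

\noindent
Mathematics Subject Classification: 11F75, 11F67, 20J06.

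\section{Introduction}

Fix $n\ge2$, and write $\Af$ for the finite ad\`eles of $\Q$.
Hill \cite{hill}, extending work of Solomon \cite{sol} and of Hu and Solomon \cite{solhu}, defined an $(n-1)$-cocycle $\sigma$ on $\GL_n(\Q)$ whose values lie in the module $\hL$ of rational cone functions modulo constants.
Summing over the points of a cone turns $\sigma$ into a cocycle of distributions on $\Af^n\setminus\{0\}$, with values in $\C((z_1,\ldots,z_n))$.
Our purpose is to complete this existence theorem in two ways.
First, we determine all cocycles with values in $\hL$, in every degree: cup product with $\sigma$ is an isomorphism
$$
 H^i(\GL_n(\Q),\Z)\ \cong\ H^{i+n-1}(\GL_n(\Q),\hL),\qquad i\in\Z.
$$
Thus there is no cohomology below degree $n-1$, and every $(n-1)$-cocycle is cohomologous to a unique integer multiple of $\sigma$.
Second, we decide when the origin can be put back into the domain of the distributions.
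This is possible exactly when $n$ is odd.

Hill's cocycle was applied to $p$-adic $L$-functions by Spiess \cite{spiess} and Steele \cite{steele}.
Charollois, Dasgupta and Greenberg \cite{cdg} constructed a variant, which includes the origin but depends on an auxiliary irrational vector, and compared it with Sczech's cocycle.
The closest work to ours is that of Sharifi and Venkatesh \cite{sv} for $n=2$ and of Xu \cite{xu,xu2} in general.
They obtain cocycles from the complex of rational chains on the sphere, and we borrow this complex and Xu's use of dual cones.
The role of the Euler class as an obstruction, and its removal for odd $n$ or on $\GL_n(\Z)$, also appear there.
To our knowledge, the cohomology of $\hL$ has not been computed before, and the impossibility of extending $\sigma$ for even $n$ is new.

Both results come from one vanishing theorem.
Roughly, a module induced from a subgroup of $\SL_n(\Q)$ which is not Zariski dense has no cohomology at all.
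We apply this to the faces of cones for the first result, and to the poles of rational functions for the second.
The theorems are stated in \S3 and proved in \S4 and \S5.
In \S6 we draw some consequences for the earlier constructions.

\section{The role of the origin}

This section is informal and is not used later.
The origin matters because the test function attached to a Dedekind zeta function is the characteristic function of $\hat\Z^n$, which does not vanish there.

\paragraph{1. The line.}
For $n=1$ and this test function, Hill's cocycle gives $e^z/(1-e^z)$.
Equivariance under $-1$ would require an odd function of $z$.
We obtain one by adding $\frac12$, that is, by counting the origin with weight $\frac12$.
A similar weighting works for every odd $n$.

\paragraph{2. The plane.}
If three vectors surround the origin of $\R^2$, the cones between them cover the punctured plane once.
The generating function of the whole plane is zero, so on a test function $\varphi$ the cocycle relation fails by $\pm\varphi(0)$.
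On $\SL_2(\Z)$ this is repaired by giving the origin suitable rational weights, since $H^2(\SL_2(\Z),\Q)=0$.
Once a prime is inverted, constant weights no longer suffice.
One might still hope for weights in $\C((z_1,z_2))$.
Indeed the shear $z_1\mapsto z_1+z_2$ adds $1$ to $z_1/z_2$, so there is no invariant way of taking a constant term.
Excluding weights with poles is the main point of \S5.

\section{Notation and Background Material}

\paragraph{1. Cones and distributions.}
Put $G=\GL_n(\Q)$.
Let $\hK$ be the group of functions $\R^n\to\Z$ generated by the characteristic functions $\one_C$ of closed rational polyhedral cones $C$.
Simplicial cones, among which we count $\{0\}$, suffice to generate it.
The action of $G$ is $(\alpha*c)(w)=\sign(\det\alpha)\,c(\alpha^{-1}w)$, and Hill's module is
$$
 \hL=\hK/(\Z\one_{\R^n}+\Z\one_{\{0\}}).
$$
We write $M(-)$ for the twist of a module $M$ by $\sign\det$.

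Let $F=\C((z_1,\ldots,z_n))$ be the field of fractions of the power series ring, with $(\alpha f)(z)=f(\alpha^tz)$.
Let $\hS$ be the space of Bruhat--Schwartz functions on $\Af^n$, and $\hS_0$ the subspace on which $\varphi(0)=0$.
Put
$$
 \tilde\hD=\Hom_\C(\hS,F(-)),\qquad \hD=\Hom_\C(\hS_0,F(-)).
$$
Solomon and Hu (see \cite[\S3]{hill}) give a meaning in $F$ to the sum
$$
 \langle c,\varphi\rangle=\sum_{v\in\Q^n}c(v)\varphi(v)e^{v\cdot z},\qquad c\in\hK,\ \varphi\in\hS,
$$
in which we include the term $v=0$.
On simplicial cones it is evaluated by summing geometric series, and it is zero on closed cones containing a line.
It defines $G$-maps $\hK\to\tilde\hD$ and $\hL\to\hD$.
We write $\hE$ for the image of $\hL$ in $\hD$.

\paragraph{2. Hill's cocycle.}
Cochains are homogeneous, and $\delta$ is the coboundary.
Call a tuple of elements $\alpha_i\in G$ \emph{generic} if any $n$ or fewer of the vectors $v_i=\alpha_ie_1$ are linearly independent.
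Hill \cite[\S4]{hill} constructs equivariant maps $\sigma:G^n\to\hK$ and $\tau:G^{n+1}\to\Z(-)$ with
\begin{equation}\label{hill}
 \delta\sigma=\tau\cdot(\one_{\R^n}-\one_{\{0\}}).
\end{equation}
He does this by perturbing the $v_i$ infinitesimally, so on generic tuples the maps are as follows.
Away from the hyperplanes spanned by $n-1$ of the $v_i$, the function $\sigma(\alpha_1,\ldots,\alpha_n)$ is $\sign\det(v_1,\ldots,v_n)$ times the characteristic function of the cone on $v_1,\ldots,v_n$.
The integer $\tau(\alpha_0,\ldots,\alpha_n)$ is $\sign\det(v_1,\ldots,v_n)$ if $0$ lies in the convex hull of $v_0,\ldots,v_n$, and is $0$ otherwise.
By (\ref{hill}), $\sigma$ gives cocycles with values in $\hL$, $\hE$ and $\hD$, all of which we call $\sigma$.

The generic tuples form a semi-simplicial set on which $G$ acts freely.
It is contractible, because a finite subcomplex can be coned off to any vertex $\beta$ for which $\beta e_1$ avoids finitely many proper subspaces.
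Hence restricting cochains to generic tuples does not change the cohomology of $G$.

\paragraph{3. Steinberg modules.}
Let $S$ be a finite set of primes, and put
$$
 r=(n-1)|S|,\qquad d=\binom n2+r.
$$
An \emph{$S$-arithmetic group} will mean a subgroup of $\SL_n(\Q)$ commensurable with $\SL_n(\Z[1/S])$.
This class is stable under conjugation by $G$.
We write $C_c(Y)$ for the locally constant, compactly supported functions $Y\to\Z$.

Let $\St$ be the Steinberg module of $\SL_n(\Q)$.
Let $B=TU$ be the upper triangular subgroup of $\SL_n(\Q_p)$, with $T$ diagonal and $U$ unipotent.
Let $\St_p$ be the quotient of $C_c(\SL_n(\Q_p)/B)$ by the span of the functions pulled back from the other flag varieties, and put $\St_S=\bigotimes_{p\in S}\St_p$.
We use three known facts.
\begin{itemize}
\item[(a)]
A torsion-free $S$-arithmetic group $\Delta$ is of type FL and has cohomological dimension $d$.
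For every $\Delta$-module $M$,
$$
 H^j(\Delta,M)\cong H_{d-j}(\Delta,\St\otimes\St_S\otimes M)
$$
\cite{bs1,bs2}.
By transfer, this isomorphism also holds for groups with torsion when $M$ is a $\Q$-vector space.
\item[(b)]
As a $B$-module, $\St_p\cong C_c(B/T)$ \cite[\S3]{bs2}.
\item[(c)]
If $P$ is a parabolic $\Q$-subgroup with Levi subgroup $L$, then the restriction of $\St$ to $P(\Q)$ is induced from the Steinberg module of $L(\Q)$ \cite[Proposition 1.1]{reeder}.
\end{itemize}
Induction always means induction with compact support; for discrete groups it is a direct sum.
For smooth modules over closed subgroups of a $p$-adic Lie group it is transitive and satisfies the projection formula.
It is also exact and preserves torsion-freeness, since a continuous section identifies $\ind_{H'}^HE$ with $C_c(H/H')\otimes E$ as an abelian group.

\paragraph{4. The Results.}

\begin{theorem}\label{main}
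Let $\Gamma$ be a subgroup of $\GL_n(\Q)$ containing an $S$-arithmetic group, let $M$ be any $\Gamma$-module, and let $\hX$ be $\hL$ or $\hE$.
Then
$$
 \sigma\cup{}\ :\ H^i(\Gamma,M)\longrightarrow H^{i+n-1}(\Gamma,\hX\otimes M)
$$
is bijective for all integers $i<(n-1)|S|$, and injective for $i=(n-1)|S|$.
In particular, $H^{n-1}(\Gamma,\hX)$ is infinite cyclic on $\sigma$ if $S\ne\emptyset$.
If $\Gamma\supseteq\SL_n(\Q)$, the map is bijective for every $i$.
\end{theorem}

The range is the best possible.

\begin{theorem}\label{sharp}
Let $\Gamma$ have finite index in $\SL_n(\Z[1/S])$.
There is a module $M$ for which the map above, with $\hX=\hL$ and $i=(n-1)|S|$, is not surjective.
If $S=\emptyset$, then $H^{n-1}(\Gamma,\hL)$ has infinite rank.
\end{theorem}

We say that $\sigma$ \emph{extends across the origin} on $\Gamma$ if some cocycle $\Gamma^n\to\tilde\hD$ agrees with $\sigma$ on $\hS_0$.

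\begin{theorem}\label{origin}
Suppose that $\Gamma\subseteq\GL_n(\Q)$ contains an $S$-arithmetic group with $S\ne\emptyset$; for example, $\Gamma=\GL_n(\Q)$.
Then $\sigma$ extends across the origin on $\Gamma$ if and only if $n$ is odd.
On a group commensurable with $\SL_n(\Z)$, it extends for every $n$.
\end{theorem}

\section{Uniqueness of the Shintani Cocycle}

\paragraph{1. A local lemma.}
We first show that $\St_p$ behaves like a projective module over any proper reductive subgroup.
For complex coefficients and the subgroup $\GL_{n-1}$, projectivity is a theorem of Chan and Savin \cite{cs}.
Freeness properties of $C_c(\Q_p)$ like the one below were used by Spiess \cite{spiess2}.

\begin{lemma}\label{local}
Let $H$ be a proper algebraic subgroup of $\SL_n$ over $\Q_p$, with reductive identity component.
There are a compact homogeneous space $Y$ of $H(\Q_p)$ and a compact open subgroup $K\subseteq H(\Q_p)$ with the following property.
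The $H(\Q_p)$-module $\St_p\otimes C_c(Y)$ has a finite filtration whose quotients are torsion-free and induced from $K$.
\end{lemma}

\proof
We identify groups with their $\Q_p$-points.
Let $A$ be a maximal split torus of $H$.
Choose a cocharacter $\lambda$ of $A$ which is orthogonal to no non-zero weight of $A$ on $\gs={\mathfrak{sl}}_n$.
Let $V\subseteq H$ be the unipotent group whose Lie algebra $\gv$ is the sum of the $\lambda$-positive weight spaces of $\gh={\rm Lie}\,H$.
Then $Y=H/AV$ is compact, because $AV$ is cocompact in a minimal parabolic subgroup of $H^0$.
After conjugation we may assume that $A\subseteq T$ and that $\lambda$ is dominant.
Then $V\subseteq U$, and $\gu={\rm Lie}\,U$ contains every $\lambda$-positive weight space of $\gs$.

Let $\gu^i$ be the lower central series of $\gu$.
Choose an $A$-stable complement $\gm_i$ to $(\gv\cap\gu^i)+\gu^{i+1}$ in $\gu^i$, and put $\gm=\bigoplus\gm_i$.
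By induction along the series, $(v,X)\mapsto v\exp X$ is an $A$-equivariant homeomorphism $V\times\gm\to U$.
So by (b), the restriction of $\St_p$ to $AV$ is $\ind_A^{AV}C_c(\gm)$.
The projection formula gives
\begin{equation}\label{induced}
 \St_p\otimes C_c(Y)\ \cong\ \ind_{AV}^H\St_p\ \cong\ \ind_A^HC_c(\gm).
\end{equation}

We claim that the weights $\chi_1,\ldots,\chi_t$ of $A$ on $\gm$, listed with multiplicity, span the rational character space of $A$.
If not, some non-zero $X\in{\rm Lie}\,A$ centralizes $\gm$.
Write $\gs=\gh\oplus\gq$ with $\gq$ stable under $H$.
The weights of $\gq$ are symmetric under $\chi\mapsto-\chi$, since this holds with multiplicities for $\gs$ and $\gh$.
The $\lambda$-positive ones occur in $\gu/\gv\cong\gm$.
Hence $X$ centralizes $\gq$.
But the centralizer of $\gq$ in $\gh$ is a proper ideal of the simple Lie algebra $\gs$, and so is zero.
This proves the claim.
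It follows that the map
$$
 A\to\Z^t,\qquad a\mapsto({\rm ord}_p\,\chi_1(a),\ldots,{\rm ord}_p\,\chi_t(a))
$$
has compact kernel $A_0$.

Now $C_c(\Q_p)$ has a $\Q_p^\times$-submodule with basis $\one_{p^a\Z_p}$, $a\in\Z$, and the quotient is $\bigoplus_{a\in\Z}C_c(p^a\Z_p^\times)/\Z$.
Both are torsion-free and graded by $a$, and $x\in\Q_p^\times$ shifts the grading by ${\rm ord}_p\,x$.
Therefore $C_c(\gm)=C_c(\Q_p)^{\otimes t}$ has a finite filtration with torsion-free, $\Z^t$-graded quotients, on which $A$ shifts the grading through the map above.
These quotients are induced from $A_0$.
Choose a compact open subgroup $K\supseteq A_0$ of $H$ and apply (\ref{induced}).
\sq

\paragraph{2. A vanishing theorem.}
The next lemma removes the primes of $S$ from a homological dimension.

\begin{lemma}\label{global}
Let $\Delta$ be a torsion-free $S$-arithmetic group, and $H$ a proper $\Q$-subgroup of $\SL_n$ with reductive identity component.
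Put $\Lambda=\Delta\cap H(\Q)$, and let $E$ be a $\Lambda$-module.
Suppose that $H_i(\Lambda',E\otimes M')=0$ for all $i>m$, all subgroups $\Lambda'\subseteq\Lambda$ preserving a lattice in $\Q^n$, and all $\Lambda'$-modules $M'$.
Then
$$
 H_i(\Lambda,E\otimes\St_S\otimes M)=0
$$
for all $i>m$ and all $\Lambda$-modules $M$.
\end{lemma}

\proof
Take $Y_p$ and $K_p$ from Lemma \ref{local}, and put $C=\bigotimes_{p\in S}C_c(Y_p)$.
Then $\St_S\otimes C$ has a finite filtration whose quotients are torsion-free direct sums indexed by $\prod_{p\in S}H(\Q_p)/K_p$.
The stabilizer in $\Lambda$ of an index is relatively compact in $\SL_n(\Af)$, so it preserves a lattice.
By Shapiro's lemma and the hypothesis, $H_i(\Lambda,E\otimes\St_S\otimes C\otimes M)=0$ for $i>m$.

The constants $\Z\subseteq C$ have torsion-free quotient.
So for $i>m$ the connecting map
$$
 H_{i+1}(\Lambda,E\otimes\St_S\otimes(C/\Z)\otimes M)\to H_i(\Lambda,E\otimes\St_S\otimes M)
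$$
is surjective.
The lemma is true for $i>d$, and follows in general by descending induction on $i$.
\sq

\begin{proposition}\label{vanish}
Let $\Gamma\subseteq G$ contain an $S$-arithmetic group.
Let $X$ be a $\Gamma$-set, and $M=\bigoplus_{x\in X}M_x$ a $\Gamma$-module with $\gamma M_x=M_{\gamma x}$.
\begin{itemize}
\item[(i)]
If $X$ is the set of $k$-dimensional subspaces of $\Q^n$, where $0<k<n$, then $H^j(\Gamma,M)=0$ for $j<k(n-k)+r$.
\item[(ii)]
If no point of $X$ has a stabilizer in $\Gamma\cap\SL_n(\Q)$ which is Zariski dense in $\SL_n$, then $H^j(\Gamma,M)=0$ for $j\le r$.
\end{itemize}
\end{proposition}

\proof
Choose a torsion-free $S$-arithmetic group $\Delta\subseteq\Gamma$.
The resolution of $\Z$ by the modules $\Z[(\Gamma/\Delta)^{a+1}]$ gives a spectral sequence converging to $H^{a+b}(\Gamma,M)$.
Its $E_1^{a,b}$ term is a product of groups $H^b(\Delta',M)$, where $\Delta'$ is a finite intersection of conjugates of $\Delta$.
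Each $\Delta'$ is again torsion-free and $S$-arithmetic, so we may assume $\Gamma=\Delta$.
By (a) and Shapiro's lemma,
$$
 H^j(\Delta,M)\cong\bigoplus_{x\in\Delta\backslash X}H_{d-j}(\Delta_x,\St\otimes\St_S\otimes M_x).
$$
We may therefore also assume that $M$ is supported on one orbit, that of $x$.

(i) The stabilizer of $x$ in $\SL_n$ is a parabolic subgroup $P$.
By (c) and Shapiro's lemma, the group above is a sum of groups $H_{d-j}(\Delta\cap L(\Q),\St_S\otimes M')$, where $L$ is a Levi subgroup of $P$.
A subgroup of $\Delta\cap L(\Q)$ preserving a lattice is torsion-free, and has a subgroup of finite index which embeds in $\SL_k(\Z)\times\SL_{n-k}(\Z)$.
Its cohomological dimension is therefore at most $m=\binom k2+\binom{n-k}2$.
Lemma \ref{global} with $E=\Z$ gives vanishing for $d-j>m$, that is, for $j<k(n-k)+r$.

(ii) Let $H$ be the Zariski closure of $\Delta_x$.
If its unipotent radical is non-trivial, the vectors fixed by that radical form a proper non-zero rational subspace stable under $\Delta_x$.
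Then $M$ has the form considered in (i), and we are done.

Otherwise, regard $M$ as induced from $\Lambda=\Delta\cap H(\Q)$.
Suppose that $\Lambda'\subseteq\Lambda$ preserves a lattice, and let $\Delta_0$ be the stabilizer of this lattice in $\Delta$.
Then $\Delta_0$ is commensurable with $\SL_n(\Z)$.
It is Zariski dense, so $\Lambda'$ has infinite index in it.
By (a) for $\Delta_0$,
$$
 H_i(\Lambda',\St\otimes M')\cong H^{\binom n2-i}(\Delta_0,\ind_{\Lambda'}^{\Delta_0}M')=0\qquad\hbox{for }i\ge\binom n2.
$$
Lemma \ref{global} with $E=\St$ now gives vanishing for $d-j\ge\binom n2$, that is, for $j\le r$.
\sq

A similar division into parabolic and reductive cases occurs in Zhao's work on rigidity of lattices \cite{zhao}.

Call a $G$-module $E$ \emph{negligible} if it has a finite filtration whose quotients are torsion-free and of the form in (i), possibly with varying $k$.
Since $k(n-k)\ge n-1$, for such a module and any $\Gamma$-module $M$ we have
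\begin{equation}\label{negl}
 H^j(\Gamma,E\otimes M)=0\qquad\hbox{for }j<n-1+r.
\end{equation}

\paragraph{3. Spherical chains.}
Let $\hK_k\subseteq\hK$ consist of the functions supported on finitely many rational subspaces of dimension at most $k$.
The quotient $\hK_k/\hK_{k-1}$ is a torsion-free direct sum indexed by the $k$-dimensional subspaces.
Hence $\hL'=\hK_{n-1}/\hK_0$ is a negligible submodule of $\hL$.
Let $\pi:\hL\to\bar\hL=\hL/\hL'$ be the projection.

A complete rational simplicial fan triangulates the sphere of rays in $\R^n$.
Let $C_*$ be the direct limit, under subdivision, of the chain complexes of these triangulations, as in \cite{xu}.
Since each of them computes the homology of the sphere, we have an exact sequence of torsion-free $G$-modules
$$
 0\to\Z(-)\to C_{n-1}\to\cdots\to C_0\to\Z\to0.
$$
Sorting simplices by their linear span shows that $C_0,\ldots,C_{n-2}$ are negligible.
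The standard orientation identifies $C_{n-1}$ with $\hK/\hK_{n-1}$, and the fundamental cycle with $\one_{\R^n}$.
We thus have short exact sequences
$$
 0\to B_k\to C_k\to B_{k-1}\to0,\qquad 0\le k\le n-2,
$$
with $B_{-1}=\Z$ and $B_{n-2}\cong\bar\hL$.
Let $\theta\in H^{n-1}(G,\bar\hL)$ be the image of $1\in H^0(G,\Z)$ under the composite of their connecting maps.

\begin{proposition}\label{theta}
(i) For $\Gamma$ and $M$ as in Theorem \ref{main}, the map
$\theta\cup{}:H^i(\Gamma,M)\to H^{i+n-1}(\Gamma,\bar\hL\otimes M)$
is bijective for $i<r$ and injective for $i=r$.

(ii) $\pi_*\sigma=\pm\theta$.
\end{proposition}

\proof
(i) The short exact sequences stay exact after tensoring with $M$.
Up to sign, $\theta\cup{}$ is the composite of the connecting maps
$$
 H^{i+k}(\Gamma,B_{k-1}\otimes M)\to H^{i+k+1}(\Gamma,B_k\otimes M),\qquad 0\le k\le n-2.
$$
By (\ref{negl}) for $C_k$, each is injective if $i\le r$ and surjective if $i<r$.

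(ii) For $k\le n-1$, send a generic tuple $(\alpha_0,\ldots,\alpha_k)$ to the oriented spherical simplex with vertices $\alpha_0e_1,\ldots,\alpha_ke_1$.
These equivariant maps commute with the boundary and the augmentation.
So the last of them, reduced modulo the fundamental cycle, represents $\pm\theta$.
By \S3.2 it agrees with $\pi\sigma$ on generic tuples.
\sq

\paragraph{4. The kernel of the pairing.}
The polar of a closed cone $C$ is $C^\vee=\{\xi:\xi\cdot w\le0\hbox{ for all }w\in C\}$.
The rule $\one_C\mapsto\one_{C^\vee}$ extends to an additive involution $c\mapsto c^\vee$ of $\hK$ \cite[IV.1.5]{barvinok}.
It exchanges $\one_{\R^n}$ and $\one_{\{0\}}$, and it intertwines $\alpha$ with $\iota(\alpha)=(\alpha^t)^{-1}$.

\begin{lemma}\label{kernel}
A function $c\in\hK$ pairs to zero with $\hS_0$ if and only if $c^\vee\in\hK_{n-1}+\Z\one_{\R^n}$.
Consequently $\hE\cong\iota^*\bar\hL$, and the kernel of $\hL\to\hE$ is isomorphic to $\iota^*\hL'$.
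\end{lemma}

\proof
The polar of a cone lying in a hyperplane contains a line, and the polar of $\R^n$ is $\{0\}$.
This shows that the condition is sufficient.

For the converse, put $f_c(z)=\langle c,\one_{\hat\Z^n}\rangle$, a rational function of $e^{z_1},\ldots,e^{z_n}$.
We claim that, for $\xi\in\R^n$ outside finitely many rational hyperplanes,
$$
 \lim_{t\to+\infty}f_c(t\xi)=c^\vee(\xi).
$$
It suffices to check this when $c$ is the closed cone on independent vectors $v_1,\ldots,v_k\in\Z^n$, and all $v_i\cdot\xi\ne0$.
Then $f_c$ is the sum of the terms $e^{w\cdot z}/\prod_i(1-e^{v_i\cdot z})$, over the lattice points $w=\sum x_iv_i$ with $0\le x_i<1$.
At $z=t\xi$, such a term tends to $1$ if $w=0$ and every $v_i\cdot\xi<0$.
In all other cases it tends to $0$.
This proves the claim.

Now suppose that $c$ pairs to zero with $\hS_0$.
Pairing with $\one_{\hat\Z^n}-\one_{2\hat\Z^n}$ gives $f_c(z)=f_c(2z)$.
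Hence $f_c(\xi)=c^\vee(\xi)$ outside the hyperplanes.
So the meromorphic function $f_c$ is constant on an open subset of $\R^n$, and therefore everywhere.
Thus $c^\vee$ is constant outside the hyperplanes, as required.
\sq

\paragraph{5. Proof of Theorem \ref{main}.}
By Proposition \ref{theta}, the composite
$$
 H^i(\Gamma,M)\xrightarrow{\ \sigma\cup\ }H^{i+n-1}(\Gamma,\hL\otimes M)
 \xrightarrow{\ \pi_*\ }H^{i+n-1}(\Gamma,\bar\hL\otimes M)
$$
is bijective for $i<r$ and injective for $i=r$.
By (\ref{negl}) for $\hL'$, the map $\pi_*$ is injective for $i<r$.
This proves the theorem for $\hL$.
If $\Gamma\supseteq\SL_n(\Q)$, we may take $S$ as large as we please, and obtain every degree.

The module $\iota^*\hL'$ is negligible.
So by Lemma \ref{kernel} and (\ref{negl}) with $S$ large, $H^{n-1}(G,\hL)\to H^{n-1}(G,\hE)$ is an isomorphism.
The first group is infinite cyclic on $\sigma$, and the second on $\iota^*\theta$.
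Hence $\sigma=\pm\iota^*\theta$ in $H^{n-1}(G,\hE)$.
The theorem for $\hE$ now follows from Proposition \ref{theta}(i), applied to $\iota(\Gamma)$.
\sq

\paragraph{6. Proof of Theorem \ref{sharp}.}
We begin with $\Gamma=\SL_n(\Z)$.
Let $R=\hK_1/\hK_0\subseteq\hL$, the permutation module on the rational rays.
The module $\hL/R$ is an extension of $\bar\hL$ by a negligible module.
So $H^{n-2}(\Gamma,(\hL/R)\otimes\Q)=0$, by (\ref{negl}) and Proposition \ref{theta}.
Therefore $H^{n-1}(\Gamma,\hL\otimes\Q)$ contains
$$
 H^{n-1}(\Gamma,R\otimes\Q)\cong H_{\binom{n-1}2}(\Pi,\St\otimes\Q),
$$
where $\Pi=\Z^{n-1}\rtimes\SL_{n-1}(\Z)$ is the stabilizer of $e_1$.
By (c), $\St$ is a sum of copies of the Steinberg module of $\SL_{n-1}(\Q)$, indexed by $\Q^{n-1}$.
The group $\Pi$ acts affinely on this index set, with infinitely many orbits.
Each stabilizer projects isomorphically onto a subgroup of finite index in $\SL_{n-1}(\Z)$.
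By (a) for that subgroup, each orbit contributes its $H^0$, which is $\Q$.
So $H^{n-1}(\Gamma,\hL\otimes\Q)$ is infinite-dimensional.
By transfer the same is true for subgroups of finite index.
Their cohomology commutes with direct limits, so this settles the case $S=\emptyset$.

In general put $E=\St_S\otimes\Q$.
Choose $\Gamma_0$ of finite index in $\Gamma\cap\SL_n(\Z)$ with $E^{\Gamma_0}\ne0$.
The closure of $\Gamma_0$ in $\prod_{p\in S}\SL_n(\Q_p)$ is compact and open.
So $E^{\Gamma_0}$ is finite-dimensional, and is a direct summand of the $\Gamma_0$-module $E$.
Take $M=\Q[\Gamma/\Gamma_0]$.
Applying (a) to $\Gamma$ and then to $\Gamma_0$ gives, for any $\Gamma$-module $N$,
$$
 H^j(\Gamma,N\otimes M)\cong H_{d-j}(\Gamma_0,\St\otimes E\otimes N)\cong H^{j-r}(\Gamma_0,E\otimes N).
$$
Thus $H^r(\Gamma,M)\cong E^{\Gamma_0}$ is finite-dimensional, whereas $H^{r+n-1}(\Gamma,\hL\otimes M)$ contains the infinite-dimensional space $H^{n-1}(\Gamma_0,\hL\otimes\Q)$.
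\sq

\section{Extension across the Origin}

\paragraph{1. The obstruction.}
The kernel of $\tilde\hD\to\hD$ consists of the maps $\varphi\mapsto\varphi(0)f$, and is isomorphic to $F(-)$.
By (\ref{hill}) we have $\langle\delta\sigma,\varphi\rangle=-\tau\varphi(0)$.
So $\sigma$ extends across the origin on $\Gamma$ if and only if the class of $\tau$ in $H^n(\Gamma,F(-))$ is zero.

Up to sign, $\tau$ represents the Euler class of the flat bundle with fibre $\R^n$.
To see this, use the complex of generic tuples modulo $G$ as a classifying space.
Take the section which is affine on simplices and has the value $\alpha e_1$ at the vertex $\alpha$.
It has no zeros on the $(n-1)$-skeleton, and $\tau$ counts its zeros on $n$-simplices with signs (compare \cite{sul2}).

\begin{lemma}\label{euler}
If $n$ is even and $p$ is prime, the Euler class is non-zero in $H^n(\SL_n(\Z[1/p]),\C)$.
\end{lemma}

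\proof
By restriction to $\SL_2(\Z[1/p])^{n/2}$ and the Whitney and K\"unneth formulae, it suffices to treat $n=2$, where the argument is classical.
The Euler class is then, up to sign, the class of the central extension given by the universal cover of $\SL_2(\R)$ \cite{milnor}.
If it vanished, the preimage of $\SL_2(\Z[1/p])$ would have a homomorphism $h$ to $\C$ which is injective on the kernel of the covering.

Lift $u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $v=\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$ along their one-parameter subgroups, to $\tilde u$ and $\tilde v$.
Each lift is conjugate to its own $p^2$-th power, by a lift of ${\rm diag}(p,p^{-1})^{\pm1}$.
So $h(\tilde u)=h(\tilde v)=0$.
But $uvu$ is a rotation through a right angle, so $(\tilde u\tilde v\tilde u)^4$ is a non-trivial element of the kernel.
This is a contradiction.
\sq

\paragraph{2. Poles do not help.}

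\begin{proposition}\label{poles}
If $\Gamma$ is $S$-arithmetic, then $H^j(\Gamma,\C)\to H^j(\Gamma,F)$ is injective for $j\le r+1$.
\end{proposition}

\proof
For $f\in F$, expand $f(tz)=\sum_mf_m(z)t^m$ in $\C(z_1,\ldots,z_n)((t))$.
Each $f_m$ is homogeneous of degree $m$.
So $f\mapsto f_0$ is an equivariant $\C$-linear map from $F$ to the function field $I^0$ of $\bP=\bP^{n-1}_\C$, and it is the identity on $\C$.
It therefore suffices to prove the proposition with $I^0$ in place of $F$.

The Cousin complex of the smooth variety $\bP$ is a functorial flasque resolution of its structure sheaf $\mathscr O$ \cite[Chapter IV]{hartshorne}.
Since $H^i(\bP,\mathscr O)=0$ for $i>0$, its global sections give an exact sequence of $\Gamma$-modules
$$
 0\to\C\to I^0\to I^1\to\cdots\to I^{n-1}\to0,\qquad
 I^c=\bigoplus_{{\rm codim}\,x=c}H^c_x(\mathscr O).
$$
As $\SL_n(\C)$ is transitive on $\bP$, the stabilizer of a subvariety of positive codimension is not Zariski dense.
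By Proposition \ref{vanish}(ii), $H^j(\Gamma,I^c)=0$ for $c\ge1$ and $j\le r$.
Hence $H^j(\Gamma,I^0/\C)=0$ for $j\le r$, and the result follows.
\sq

\paragraph{3. Proof of Theorem \ref{origin}.}
Suppose that $n$ is even and $p\in S$.
Then $\Gamma$ contains a subgroup $\Gamma'$ of finite index in $\SL_n(\Z[1/p])$.
By Lemma \ref{euler} and transfer, $\tau\ne0$ in $H^n(\Gamma',\C)$.
For $\Gamma'$ we have $r+1=n$, so Proposition \ref{poles} gives $\tau\ne0$ in $H^n(\Gamma',F)$.
Thus $\sigma$ does not extend on $\Gamma'$, and still less on $\Gamma$.

Suppose that $n$ is odd.
Let $\chi:\hK\to\Z(-)$ be the Euler characteristic with compact supports, which is $(-1)^k$ on an open cone of dimension $k$.
Applying it to (\ref{hill}) gives $\delta(\chi\sigma)=-2\tau$.
Hence
$$
 \tilde\sigma(\alpha_1,\ldots,\alpha_n)(\varphi)
 =\langle\sigma(\alpha_1,\ldots,\alpha_n),\varphi\rangle
 -\tfrac12\,\chi\big(\sigma(\alpha_1,\ldots,\alpha_n)\big)\,\varphi(0)
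$$
is a cocycle on $G$ extending $\sigma$.

Finally, Sullivan \cite{sul1} proved that the Euler class vanishes in $H^n(\SL_n(\Z),\R)$.
By transfer, $\tau=0$ in $H^n(\Gamma,\C(-))$ whenever $\Gamma$ is commensurable with $\SL_n(\Z)$.
\sq

For even $n$ the failure cannot be blamed on Hill's choices.
By Theorems \ref{main} and \ref{origin}, no non-zero class in $H^{n-1}(G,\hE)$ extends across the origin.

\section{Comparison with previous results}

\paragraph{1.}
The constructions in \cite{sol,solhu,hill} differ in how they weight the faces of a cone and how they treat degenerate tuples.
Hill \cite[\S5]{hill} compared his cocycle with Solomon's, for $n=2$, by an explicit calculation.
The following shows that such choices never affect the class in $\hL$, for any $n$.

\begin{corollary}
Let $R$ be a commutative ring.
Let $s$ be an equivariant $(n-1)$-cocycle with values in $\hL\otimes R$, defined only on generic tuples.
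Suppose that, modulo cones of lower dimension, $s(\alpha_1,\ldots,\alpha_n)$ is the signed cone on $\alpha_1e_1,\ldots,\alpha_ne_1$.
Then $s$ extends to a cocycle on all tuples, and the extension is cohomologous to $\sigma$.
\end{corollary}

\proof
We have $\pi s=\pi\sigma$ on generic tuples, and $\pi_*$ is injective by (\ref{negl}).
So $s=\sigma+\delta b$ for a cochain $b$ on generic tuples.
Extend $b$ by zero.
\sq

\paragraph{2.}
The cocycles of Solomon and of Hu and Solomon live on $\PGL_2$ and $\PGL_3$.
Let $\hL^+$ be the submodule of $\hL\otimes\Z[\frac12]$ fixed by the centre of $G$.

\begin{corollary}
For every $n\ge2$, the group $H^{n-1}(\PGL_n(\Q),\hL^+)$ is free of rank one over $\Z[\frac12]$, on a class which inflates to $\sigma$.
The lower cohomology groups vanish.
\end{corollary}

\proof
Positive scalars act trivially on $\hL$.
The summand of $\hL\otimes\Z[\frac12]$ on which the central element $-1$ acts by $-1$ has no cohomology.
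So Theorem \ref{main} gives the statement with $G$ in place of $\PGL_n(\Q)$.
Each $H^b(\Q^\times,\hL^+)$ is a product of copies of $\hL^+$.
By the Hochschild--Serre spectral sequence, inflation is therefore bijective up to and including the first degree in which $H^*(\PGL_n(\Q),\hL^+)$ is non-zero.
\sq

\paragraph{3.}
Xu \cite{xu} shows that cones and their duals lead to the same $L$-values.
The identity $\sigma=\pm\iota^*\theta$ of \S4.5 is an integral form of this comparison, valid on the whole of $\GL_n(\Q)$.

Two questions are not settled here.
Our uniqueness theorem concerns cocycles with values in $\hL$ or in its image $\hE$; we do not compute the cohomology of the full distribution module $\hD$.
Hill also defines $\sigma$ on $\GL_n(\R)$, using real cones, and our arithmetic method does not apply to that group.

\end{document}
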